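\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BHdeg}[2]{\mathrm{BH}^{\mathrm{deg}}_{#1,#2}}
\newcommand{\BHint}[2]{\mathrm{BH}^{\mathrm{int}}_{#1,#2}}

\title{Bohnenblust--Hille Constants of Order $d^{3/2}$\\ on All Finite Cyclic Groups}
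\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\BHint{d}{q}$ be the optimal dimension-free Bohnenblust--Hille constant
for functions on $C_q^N$ whose characters involve at most $d$ coordinates.
Pellegrino and Raposo showed that it is subexponential in $d$. Later work
made it polynomial, with an exponent that is at least $5/2$ and grows like
$\log q$. We prove that, for an absolute constant $K$ and all $q\ge2$, $d\ge1$,
\[
 \tfrac14\,q^{1-\frac1{2d}}\le\BHint{d}{q}\le K\,(q\log q)\,d^{3/2}.
\]
The exponent of $d$ is therefore independent of the group, and it is new
already on the Boolean cube. On an exact interaction layer, and in dimension
polynomial in $d$, we lower $d^{3/2}$ to $d\log(ed)$. The proof combines a
Sobolev-type coefficient inequality on the cube with a random reduction of
the alphabet. As an application, we obtain Bohr-radius asymptotics that are
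uniform in $q$.
\end{abstract}

\noindent{\small\textsc{Keywords.} Bohnenblust--Hille inequality, finite cyclic
groups, interaction order, random restrictions, Riesz products, Bohr radius.}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The inequality of Bohnenblust and Hille \cite{BH} controls the coefficients of
a polynomial by its supremum norm, with a constant that does not see the
number of variables. How this constant grows with the degree is a separate
problem. Subexponential bounds were found for the polytorus in \cite{BPSS} and
for the Boolean cube in \cite{DMP}. For products of cyclic groups the
inequality is due to Slote, Volberg and Zhang \cite{SVZ}, and the question of
its growth was raised in \cite{BKSVZ}. This paper lowers the best known growth
rate for every cyclic group and shows that one rate serves for all of them.

We first fix notation. For $q\ge2$ let $C_q$ be the group of $q$th roots of
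unity, with the uniform probability measure, and let $[N]:=\{1,\ldots,N\}$.
A function $f:C_q^N\to\C$ expands as
\[
 f(x)=\sum_{\alpha\in\{0,\ldots,q-1\}^N}\widehat f(\alpha)x^\alpha .
\]
Put $\supp\alpha:=\{j:\alpha_j\ne0\}$ and $s(\alpha):=|\supp\alpha|$. We say
that $f$ has \emph{interaction order at most $d$} if $\widehat f(\alpha)=0$ for
$s(\alpha)>d$. On the cube $C_2^N=\{-1,1\}^N$ this is the usual degree. With
\[
 p_r:=\frac{2r}{r+1}\qquad(r\ge1),
\]
the constant $\BHint{d}{q}$ is the smallest one for which
\begin{equation}\label{eq:BH}
 \|\widehat f\|_{\ell_{p_d}}\le\BHint{d}{q}\,\|f\|_\infty
\end{equation}
holds for all $N$ and all $f$ of interaction order at most $d$. Allowing only
total degree $\sum_j\alpha_j\le d$ gives a constant
$\BHdeg{d}{q}\le\BHint{d}{q}$. Throughout, $K$ is an absolute constant whose
value may change from line to line.

\subsection*{Why the known exponents depend on the group}

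Set $\gamma_2:=1/2$ and $\gamma_q:=q\log(q-1)/(4(q-2))$ for $q\ge3$.
Pellegrino and Raposo \cite[Theorem~A]{PR} proved, for fixed $q$, that
\[
 \BHint{d}{q}\le\exp\Bigl(\bigl(2\sqrt{2\gamma_q}+o(1)\bigr)\sqrt{d\log d}\Bigr).
\]
Pellegrino and Teixeira \cite{PT} then obtained polynomial growth on the
polytorus, by coloring the variables at random and estimating a weighted square
sum over all levels. Their method gave $O(d^{27})$ on the cube in the work of
Ivanisvili \cite{Iv}, and $O_q(d^{4\gamma_q+5})$ on $C_q^N$ in that of Slote
and Volberg \cite{SV}. Slote, Tseng and Volberg \cite{STV} reached
$O(d^{2.943})$ on the cube. The best bound known to us is due to Barbosa,
N\'u\~nez-Alarc\'on, Pellegrino and Raposo \cite[Theorem~A]{BNPR}:
\begin{equation}\label{eq:record}
 \BHint{d}{q}\le C(q)\,d^{\frac32+2\gamma_q}(1+\log d)^{K(q)} .
\end{equation}
Its exponent is $5/2$ for $q=2$ and is asymptotic to $\frac12\log q$ for large
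$q$.

The two summands in that exponent have different origins. The level is lowered
from $d$ to a constant by repeatedly fixing some of the variables.
Hypercontractivity on $C_q$ is used at every scale, and this costs
$d^{2\gamma_q}$. The constant levels of the resulting section are then compared
with its supremum norm, at a cost of $d^{3/2}$. That comparison ignores the
fact that only about one variable in $d$ is still free. We use this sparsity,
and we use hypercontractivity on alphabets of more than two points only twice.

\begin{maintheorem}[A uniform polynomial bound]\label{thm:main}
For all $q\ge2$ and $d\ge1$,
\begin{equation}\label{eq:main}
 \tfrac14\,q^{1-\frac1{2d}}\le\BHint{d}{q}\le K\,(q\log q)\,d^{3/2}.
\end{equation}
\end{maintheorem}

\begin{corollary}[Total degree]
For all $q\ge2$ and $d\ge1$, $\BHdeg{d}{q}\le K(q\log q)\,d^{3/2}$.
\end{corollary}

The lower bound in \eqref{eq:main} shows that no estimate
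$\BHint{d}{q}\le C(d)q^{1-\varepsilon}$ with fixed $\varepsilon>0$ holds for all
$d$. We do not claim that the exponent $3/2$ is optimal. In particular, we
neither prove nor disprove that $\sup_d\BHint{d}{q}<\infty$.

The central estimate has no hypothesis on the degree. For $f:C_2^N\to\C$ we
index coefficients by subsets of $[N]$, write $x^{(i)}$ for $x$ with its $i$th
coordinate negated, and put
\[
 D_if(x):=\frac{f(x)-f(x^{(i)})}2,\qquad
 A_r(f):=\Bigl(\sum_{|S|=r}|\widehat f(S)|^{p_r}\Bigr)^{1/p_r},
\]
\[
 G_1(f)^2:=\E\Bigl(\sum_{i}|D_if|\Bigr)^2,\qquad
 G_2(f)^2:=\E\sum_{i}|D_if|^2 .
\]

\begin{maintheorem}[A gradient inequality]\label{thm:gradient}
For every $f:C_2^N\to\C$ and every $m\ge1$,
\begin{equation}\label{eq:gradient}
 \sum_{m\le r\le2m}A_r(f)^2\le K\bigl(G_1(f)^2+m\,G_2(f)^2\bigr).
\end{equation}
\end{maintheorem}

Better estimates for $G_1$ thus give better constants in \eqref{eq:BH}. In two
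situations the growth becomes almost linear.

\begin{maintheorem}[Almost linear growth]\label{thm:linear}
Let $1\le d\le N$ and let $f:C_q^N\to\C$ have interaction order at most $d$.
\begin{enumerate}
\item[(i)] One has
$\|\widehat f\|_{\ell_{p_d}}\le K(q\log q)\,d\log(eN/d)\,\|f\|_\infty$.
\item[(ii)] If $\widehat f(\alpha)=0$ whenever $s(\alpha)\ne d$, then
$\|\widehat f\|_{\ell_{p_d}}\le K(q^2\log q)\,d\log(ed)\,\|f\|_\infty$.
\end{enumerate}
\end{maintheorem}

\subsection*{Proof strategy}

\noindent\emph{1. The recurrence.}
On the cube, leave each variable free with probability $t\asymp1/m$ and fix
the others at random. The levels near $m$ are bounded by $K/t$ times the
constant levels of this restriction. Each step uses the splitting into $L$
colors of \cite{BNPR} and the simultaneous section estimate of \cite{STV}. We
follow a moving window of levels and let $L$ decrease with it, so that the
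errors are summable and no logarithm is lost.

\medskip
\noindent\emph{2. The constant levels.}
We bound these by $G_1$ instead of the supremum norm. The test functions are
Riesz products, in the manner of Blei's treatment of the Littlewood and
Grothendieck inequalities \cite{Blei}, and their higher-order terms are
absorbed by a bootstrap. The main term of $G_1$ is multiplied by $t$ under
restriction. This cancels the loss $1/t$ of the first step.

\medskip
\noindent\emph{3. The alphabet.}
Restricting every coordinate to $k$ random points of $C_q$ keeps a proportion
$1-1/k$ of the active coordinates of a character. We pass from $q$ points to
about $\log q$ points and then to two. Passing to two points is a familiar
symmetrization device, and two-point subsets also appear in \cite{SVZ}. What
we need is that the loss does not depend on $d$.

\medskip
Section~\ref{sec:notation} sets up the level norms, and
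Section~\ref{sec:ingredients} gathers the known tools.
Theorem~\ref{thm:gradient} is proved in Section~\ref{sec:recurrence}, the
alphabet is reduced in Section~\ref{sec:alphabet}, and
Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:linear}.
Section~\ref{sec:bohr} concerns the Bohr radius. The two gradient estimates
needed only for Theorem~\ref{thm:linear} are in Appendix~\ref{app}.

\section{Fourier preliminaries}\label{sec:notation}

For $f:C_q^N\to\C$ and $S\subset[N]$ let
$f_S(x):=\sum_{\supp\alpha=S}\widehat f(\alpha)x^\alpha$. This component is
obtained by averaging over each coordinate outside $S$ and subtracting the
average in each coordinate of $S$. Extending the notation used on the cube, put
\begin{equation}\label{eq:levels}
 A_r(f):=\Bigl(\sum_{|S|=r}\|f_S\|_2^{p_r}\Bigr)^{1/p_r},
 \qquad
 \cS(f):=\sum_{r\ge1}r\,A_r(f)^2 .
\end{equation}
The noise operator is $T_\rho f:=\sum_S\rho^{|S|}f_S$. It is positive for
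$0\le\rho\le1$.

The next lemma combines the final interpolation of \cite{STV} with the
comparison of norms used in \cite{BNPR} to change the local basis.

\begin{lemma}[From levels to coefficients]\label{lem:terminal}
If $f:C_q^N\to\C$ has interaction order at most $d$, then
\[
 \|\widehat f\|_{\ell_{p_d}}^2\le2q\Bigl(\|f\|_2^2+\frac{\cS(f)}d\Bigr).
\]
\end{lemma}

\begin{proof}
We have $1/p_d-1/2=1/(2d)$, and at most $q^d$ characters have a given support
$S$ with $|S|\le d$. Their coefficients therefore have $\ell_{p_d}$ norm at most
$\sqrt q\,\|f_S\|_2$. Let $c_r:=(\|f_S\|_2)_{|S|=r}$. By H\"older's inequality,
\[
 \|\widehat f\|_{\ell_{p_d}}^2\le q\,(d+1)^{1/d}\sum_{r=0}^d\|c_r\|_{p_d}^2
 \le2q\sum_{r=0}^d\|c_r\|_{p_d}^2 .
\]
The term $r=0$ is $\|c_0\|_2^2$. For $r\ge1$, the identity
$\frac1{p_d}=\frac rd\frac1{p_r}+(1-\frac rd)\frac12$ gives
\[
 \|c_r\|_{p_d}^2\le A_r(f)^{2r/d}\|c_r\|_2^{2(1-r/d)}
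 \le\frac rdA_r(f)^2+\|c_r\|_2^2 .
\]
Now sum over $r$ and use Parseval's identity.
\end{proof}

Let $f:C_2^N\to\C$. For $W\subset[N]$ and $y\in C_2^{[N]\setminus W}$, the
\emph{restriction} $f_{W,y}$ is the function on $C_2^W$ obtained by fixing the
other variables at $y$. The symbol $\E_t$ means that $W$ contains each
coordinate independently with probability $t$ and that $y$ is uniform.
Successive random restrictions with parameters $t$ and $t'$ form one with
parameter $tt'$. Since $\E_yG_1(f_{W,y})^2=\E(\sum_{i\in W}|D_if|)^2$, we have
\begin{equation}\label{eq:restricted-gradient}
 \E_yG_1(f_{W,y})^2\le G_1(f)^2,
 \qquad
 \E_tG_1(f_{W,y})^2\le t^2G_1(f)^2+t\,G_2(f)^2 .
\end{equation}
The second inequality follows by expanding the square.

\section{Ingredients for the recurrence}\label{sec:ingredients}

\subsection{Hypercontractivity and sections}

Let $1<p<2$. We use Bonami's inequality and the General Hypercontractivity
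Theorem, both found in \cite[Chapters~9--10]{OD}. They state that
\begin{equation}\label{eq:HC}
 \|T_\rho g\|_2\le\|g\|_p
 \quad\text{for}\quad
 \rho^2=
 \begin{cases}
 p-1&\text{on }C_2^n,\\
 (p-1)\,q^{-(2/p-1)}&\text{on }C_q^n .
 \end{cases}
\end{equation}
By positivity of $T_\rho$, this extends from real functions to functions with
values in a Hilbert space. For $p=p_k$ we have $p-1=\frac{k-1}{k+1}$ and
$2/p-1=1/k$.

\begin{lemma}[Summation over sections]\label{lem:summation}
Let $1\le p\le2$. Suppose that finitely many numbers $u_{U,r}\ge0$ and random
variables $v_U\ge0$ satisfy $\sum_ru_{U,r}^2\le(\E v_U^p)^{2/p}$ for every $U$.
Then
\[
 \sum_r\Bigl(\sum_Uu_{U,r}^p\Bigr)^{2/p}\le\E\Bigl(\sum_Uv_U^p\Bigr)^{2/p}.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality the left side is at most
$(\sum_U(\sum_ru_{U,r}^2)^{p/2})^{2/p}$, hence at most
$(\E\sum_Uv_U^p)^{2/p}$. Apply Jensen's inequality.
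\end{proof}

For $f:C_2^N\to\C$, $W\subset[N]$ and $r\ge k\ge2$, define
\[
 X_{r,k}(W):=\Biggl[\sum_{\substack{U\subset W\\|U|=k}}
 \Biggl(\sum_{\substack{|S|=r\\S\cap W=U}}|\widehat f(S)|^2\Biggr)^{p_k/2}
 \Biggr]^{1/p_k}.
\]
The following estimate is contained in \cite[Lemma~5.2]{STV} and its proof.

\begin{lemma}[Simultaneous sections]\label{lem:sections}
For every $W\subset[N]$ and $k\ge2$,
\[
 \sum_{r\ge k}\Bigl(\frac{k-1}{k+1}\Bigr)^{r-k}X_{r,k}(W)^2
 \le\E_yA_k(f_{W,y})^2 .
\]
\end{lemma}

\begin{proof}
The coefficient of $f_{W,y}$ at $U$ is
$\sum_{S\cap W=U}\widehat f(S)y^{S\setminus W}$. Apply \eqref{eq:HC} with
$p=p_k$ to this function of $y$. This is the hypothesis of
Lemma~\ref{lem:summation}, with $v_U$ the modulus of that coefficient and
$u_{U,r}^2=(\frac{k-1}{k+1})^{r-k}\sum_{|S|=r,\,S\cap W=U}|\widehat f(S)|^2$.
\end{proof}

\subsection{Blei's inequality for unequal blocks}

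Equal blocks in the next lemma give the form of Blei's inequality in
\cite[Theorem~2.1]{BPSS}. The weights for $j=L-1$ are those of \cite{BNPR}.

\begin{lemma}[Mixed norms]\label{lem:blei}
Let $c$ be an array on a finite product $I_1\times\cdots\times I_L$. Let
$r_1,\ldots,r_L$ be positive integers with sum $r$, and let $1\le j\le L$. For
$J\subset[L]$ with $|J|=j$, put $r_J:=\sum_{\ell\in J}r_\ell$. Let $M_J$ be the
norm of $c$ obtained by taking first the $\ell_2$ norm in the indices outside
$J$ and then the $\ell_{p_{r_J}}$ norm in those of $J$. Then
\[
 \|c\|_{p_r}^2\le\sum_{|J|=j}\vartheta_JM_J^2,
 \qquad
 \vartheta_J:=\frac{r_J}{r\binom{L-1}{j-1}} .
\]
\end{lemma}

\begin{proof}
Let $M_J'$ be the iterated norm, in the fixed order $1,\ldots,L$, with exponent
$p_{r_J}$ at the positions in $J$ and $2$ elsewhere. Minkowski's inequality
gives $M_J'\le M_J$. The weights sum to one, and for each position $\ell$,
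\[
 \sum_{J\ni\ell}\frac{\vartheta_J}{p_{r_J}}+\sum_{J\not\ni\ell}\frac{\vartheta_J}2
 =\frac12+\sum_{J\ni\ell}\frac{\vartheta_J}{2r_J}=\frac1{p_r}.
\]
H\"older's inequality in each index yields
$\|c\|_{p_r}\le\prod_J(M_J')^{\vartheta_J}$. Square this and use the
arithmetic--geometric mean inequality.
\end{proof}

\begin{corollary}[Shadows]\label{cor:shadow}
Let $c=(c_S)$ be indexed by the $r$-element subsets of $[N]$. For $1\le j\le r$,
\[
 \binom rj\|c\|_{p_r}^2\le
 \Bigl[\sum_{|U|=j}\Bigl(\sum_{S\supset U}|c_S|^2\Bigr)^{p_j/2}\Bigr]^{2/p_j}.
\]
\end{corollary}

\begin{proof}
List each $S$ increasingly, and extend $c$ by zero to an array on $[N]^r$. For
$J\subset[r]$ with $|J|=j$, let $\sigma_J(U)^2$ be the sum of $|c_S|^2$ over the
$S$ whose entries in the positions $J$ form the set $U$.
Lemma~\ref{lem:blei} with all $r_\ell=1$ gives
$\binom rj\|c\|_{p_r}^2\le\sum_J\|\sigma_J\|_{p_j}^2$. By Minkowski's
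inequality this is at most $\|(\sum_J\sigma_J^2)^{1/2}\|_{p_j}^2$, and
$\sum_J\sigma_J(U)^2=\sum_{S\supset U}|c_S|^2$.
\end{proof}

\subsection{Random colorings}

Let $f:C_2^N\to\C$ and let $\chi:[N]\to[L]$ be uniformly random. The
\emph{pattern} of $S\subset[N]$ is $(|S\cap\chi^{-1}(\ell)|)_{\ell\le L}$. For
a pattern $\mathbf r=(r_1,\ldots,r_L)$, let $c^{\mathbf r}$ be the array of the
$\widehat f(S)$ with that pattern. We regard it as an array on
$I_1\times\cdots\times I_L$, where $I_\ell$ consists of the $r_\ell$-element
subsets of $\chi^{-1}(\ell)$. As in \cite{PT}, the mass of a level can be
recovered from any likely family of patterns.

\begin{lemma}[Recovery of a level]\label{lem:coloring}
Let $\mathcal G$ be a set of patterns with sum $r$. Let $\pi$ be the probability
that a given $r$-element set has its pattern in $\mathcal G$. Then
\[
 \pi^{1+1/r}A_r(f)^2\le|\mathcal G|^{1/r}\,
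 \E_\chi\sum_{\mathbf r\in\mathcal G}\|c^{\mathbf r}\|_{p_r}^2 .
\]
\end{lemma}

\begin{proof}
We have
$\E_\chi\sum_{\mathbf r\in\mathcal G}\|c^{\mathbf r}\|_{p_r}^{p_r}=\pi A_r(f)^{p_r}$.
Raise this to the power $2/p_r=1+1/r$. Use Jensen's inequality in $\chi$ and
H\"older's inequality in $\mathbf r$.
\end{proof}

\subsection{A Bernstein estimate}

The next bound is a case of the Bernstein inequality of Sarantopoulos
\cite{Sar}, whose results were applied to influences in \cite{FHKL}.

\begin{lemma}[Gradient after noise]\label{lem:bernstein}
Let $F:C_2^N\to\C$ have degree at most $d$, and let $\rho=1-\frac1{2d}$. Then
$G_1(T_\rho F)\le3d^{3/2}\|F\|_\infty$.
\end{lemma}

\begin{proof}
Assume first that $F$ is real. Its multi-affine extension is bounded by
$\|F\|_\infty$ on $[-1,1]^N$, and $T_\rho F(x)=F(\rho x)$. Write
$\rho=\cos\tau_0$ and fix $x,\varepsilon\in C_2^N$. The function
$\tau\mapsto F\bigl((x_i\cos(\tau_0+\varepsilon_i\tau))_{i\le N}\bigr)$ is a
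trigonometric polynomial of degree at most $d$. Bernstein's inequality at
$\tau=0$, for the best choice of $\varepsilon$, gives
\[
 \sqrt{1-\rho^2}\,\sum_i|\partial_iF(\rho x)|\le d\,\|F\|_\infty .
\]
Now $|D_iT_\rho F(x)|=\rho|\partial_iF(\rho x)|$ and $1-\rho^2\ge1/(2d)$, so
$\sum_i|D_iT_\rho F|\le\sqrt2\,d^{3/2}\|F\|_\infty$ everywhere. For complex $F$,
add the bounds for the real and imaginary parts.
\end{proof}

\section{The recurrence}\label{sec:recurrence}

All functions in this section are defined on Boolean cubes.

\subsection{One restriction step}

\begin{proposition}[Transport of a window]\label{prop:step}
Let $L\ge3$ be an integer, $\theta:=1-1/L$ and $\theta_\pm:=\theta\pm L^{-2}$.
If $L^6\le a\le b$, then
\begin{equation}\label{eq:step}
 \sum_{a\le r\le b}A_r(f)^2\le\theta^{-2}e^{24/L^2}\;
 \E_\theta\sum_{\theta_-a\le k\le\theta_+b}A_k(f_{W,y})^2 .
\end{equation}
\end{proposition}

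\begin{proof}
Fix $r\ge L^6$. Let $\mathcal G$ consist of the patterns with sum $r$ such that
$|r_\ell-r/L|\le r/L^2$ for all $\ell$. The number of points of an $r$-element
set with a given color has variance at most $r/L$. Chebyshev's inequality and a
union bound give $1-\pi\le L^4/r\le L^{-2}$. Also
\[
 |\mathcal G|^{1/r}\le(r+1)^{L/r}\le(L^6+1)^{1/L^5}\le e^{1/L^2}.
\]

Put $W_\ell:=[N]\setminus\chi^{-1}(\ell)$. For $\mathbf r\in\mathcal G$,
Lemma~\ref{lem:blei} with $j=L-1$ gives
\[
 \|c^{\mathbf r}\|_{p_r}^2\le\sum_{\ell=1}^L\frac{r-r_\ell}{(L-1)r}M_\ell(\mathbf r)^2 .
\]
Here $k:=r-r_\ell$ lies in $[\theta_-r,\theta_+r]$, and $M_\ell(\mathbf r)$ is
the expression $X_{r,k}(W_\ell)$ with only the sets $S$ of pattern $\mathbf r$
retained. For fixed $\ell$ and $k$, different patterns involve different sets
$U=S\cap W_\ell$. Since $p_k\le2$,
\[
 \sum_{\mathbf r:\,r_\ell=r-k}M_\ell(\mathbf r)^2
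 \le\Bigl(\sum_{\mathbf r:\,r_\ell=r-k}M_\ell(\mathbf r)^{p_k}\Bigr)^{2/p_k}
 \le X_{r,k}(W_\ell)^2 .
\]
Each $W_\ell$ is a random set of density $\theta$, and
$Lk/((L-1)r)\le\theta_+/\theta$. Lemma~\ref{lem:coloring} now gives
\begin{equation}\label{eq:one-level}
 A_r(f)^2\le\frac{e^{1/L^2}\,\theta_+}{(1-L^{-2})^2\,\theta}
 \sum_{\theta_-r\le k\le\theta_+r}\E_\theta X_{r,k}(W)^2
 \le e^{6/L^2}\sum_{\theta_-r\le k\le\theta_+r}\E_\theta X_{r,k}(W)^2 .
\end{equation}

In this range of $k$ we have $r-k\le r(L+1)/L^2$ and $k-1\ge r(1-2/L)$. Hence
\begin{equation}\label{eq:noise-cost}
 \log\Bigl(\frac{k+1}{k-1}\Bigr)^{r-k}\le\frac{2(r-k)}{k-1}
 \le\frac{2(L+1)}{L(L-2)}\le\frac2L+\frac{18}{L^2}
 \le2\log\frac1\theta+\frac{18}{L^2}.
\end{equation}
By \eqref{eq:noise-cost} we may insert the factor $(\frac{k-1}{k+1})^{r-k}$ in
\eqref{eq:one-level} at the price $\theta^{-2}e^{18/L^2}$. Sum over
$a\le r\le b$, exchange the sums, and apply Lemma~\ref{lem:sections} for each
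$k$.
\end{proof}

\subsection{Initial control by the gradient}

The iteration will end at levels below an absolute constant. There an
exponential dependence on the level is harmless, but no factor depending on
the degree of $f$ is allowed.

\begin{proposition}[Low levels]\label{prop:low}
For every $f:C_2^N\to\C$ and every $r\ge1$,
\[
 A_r(f)\le150\cdot3^r\,G_1(f).
\]
\end{proposition}

\begin{proof}
It suffices to treat real $f$, with $72$ in place of $150$. The case $r=1$
follows from $|\widehat f(\{i\})|\le\E|D_if|$. Let $\Gamma$ be the least
constant such that $A_2(h)\le\Gamma G_1(h)$ for all real $h$ on cubes of
dimension at most $N$. It is finite, because every nonconstant coefficient of
$h$ is bounded by $G_1(h)$.

\smallskip
\noindent\emph{Step 1: higher levels in terms of $\Gamma$.}
We claim that
\begin{equation}\label{eq:higher}
 A_r(f)\le3^r\,\Gamma\,G_1(f)\qquad(r\ge2).
\end{equation}
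Use $L=r$ colors and the single pattern $\mathbf r=(1,\ldots,1)$, whose
probability is $r!/r^r\ge e^{-r}$. Apply Lemma~\ref{lem:blei} to
$c^{\mathbf r}$ with $j=2$. For $W=\chi^{-1}(J)$, Lemma~\ref{lem:sections} and
\eqref{eq:restricted-gradient} give
\[
 M_J^2\le X_{r,2}(W)^2\le3^{r-2}\,\E_yA_2(f_{W,y})^2\le3^{r-2}\Gamma^2G_1(f)^2 .
\]
By Lemma~\ref{lem:coloring}, $A_r(f)^2\le e^{r+1}3^{r-2}\Gamma^2G_1(f)^2$, and
\eqref{eq:higher} follows.

\smallskip
\noindent\emph{Step 2: the test functions.}
We may assume $A_2(f)\ne0$. As $p_2=4/3$, there are real numbers
$g_{ij}=g_{ji}$, $i\ne j$, with
\[
 \sum_{j<i}g_{ij}^4=1,\qquad\sum_{j<i}g_{ij}\widehat f(\{i,j\})=A_2(f),
\]
where both sums run over all pairs. Relabel the variables so that
$R_i:=\sum_{j:\,j\ne i}g_{ij}^4$ is nonincreasing. Then $iR_i\le2$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rows}
 \sum_{j=1}^{i-1}g_{ij}^2\le(iR_i)^{1/2}\le\sqrt2\qquad\text{for every }i.
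\end{equation}
Let $\lambda:=1/15$ and $g_{i,U}:=\prod_{j\in U}g_{ij}$, and define
\[
 \sigma_i(x):=\frac1\lambda\operatorname{Im}\prod_{j=1}^{i-1}(1+\ii\lambda g_{ij}x_j)
 =\sum_{k\text{ odd}}(-\lambda^2)^{\frac{k-1}2}
 \sum_{\substack{U\subset[i-1]\\|U|=k}}g_{i,U}\,x^U .
\]
By \eqref{eq:rows}, $|\sigma_i|\le\lambda^{-1}e^{\lambda^2/\sqrt2}\le45$. Since
$\sigma_i$ does not depend on $x_i$,
\begin{equation}\label{eq:pairing}
 \Bigl|\E f\sum_ix_i\sigma_i\Bigr|=\Bigl|\E\sum_i(D_if)\,x_i\sigma_i\Bigr|
 \le45\,G_1(f).
\end{equation}

\smallskip
\noindent\emph{Step 3: absorption.}
The terms with $k=1$ contribute exactly $A_2(f)$ to the expectation in
\eqref{eq:pairing}. Let $k\ge3$. The sets $U\cup\{i\}$ are distinct, since $i$
is their largest element. The exponent conjugate to $p_{k+1}$ is $2+2/k$. By
H\"older's inequality and \eqref{eq:rows},
\begin{align*}
 \sum_i\sum_{\substack{U\subset[i-1]\\|U|=k}}|g_{i,U}|^{2+2/k}
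 &\le\frac1{k!}\sum_i\Bigl(\sum_{j=1}^{i-1}|g_{ij}|^{2+2/k}\Bigr)^k\\
 &\le\frac1{k!}\sum_i\Bigl(\sum_{j=1}^{i-1}g_{ij}^2\Bigr)^{k-1}
 \sum_{j=1}^{i-1}g_{ij}^4
 \le\frac{2^{(k-1)/2}}{k!}\le1 .
\end{align*}
So the terms with a given $k$ contribute at most $\lambda^{k-1}A_{k+1}(f)$ in
absolute value. With \eqref{eq:higher} we obtain
\[
 A_2(f)\le\Bigl(45+\Gamma\sum_{\substack{k\ge3\\k\text{ odd}}}
 \lambda^{k-1}3^{k+1}\Bigr)G_1(f)
 =\Bigl(45+\frac38\Gamma\Bigr)G_1(f).
\]
This holds for all real $f$ in dimension at most $N$. Hence
$\Gamma\le45+\frac38\Gamma$, that is, $\Gamma\le72$. Now use \eqref{eq:higher}.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
In Proposition~\ref{prop:step} we have
$\theta_\pm/\theta=1\pm\frac1{L(L-1)}$. The absolute constants
\[
 \kappa_\pm:=\prod_{L\ge3}\Bigl(1\pm\frac1{L(L-1)}\Bigr)^6
\]
satisfy $0<\kappa_-<1<\kappa_+<\infty$. Put
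$M:=\lfloor\frac12(\kappa_-m)^{1/6}\rfloor$. If $M<3$, then $m$ is bounded by an
absolute constant and Proposition~\ref{prop:low} suffices. Assume $M\ge3$.

Start from the window $[m,2m]$. Apply Proposition~\ref{prop:step} six times with
$L=M$, then six times with $L=M-1$, and so on down to $L=3$. Each application is
made to every restriction produced so far, and the results are averaged. When
the product of the values of $\theta$ used is $t'$, the current window lies in
$[\kappa_-t'm,\,2\kappa_+t'm]$. During the steps with parameter $L$ we have
$t'\ge((L-1)/M)^6$, so
\[
 \kappa_-t'm\ge(2M)^6\Bigl(\frac{L-1}M\Bigr)^6\ge L^6 .
\]
Thus every application is legitimate.

The final density is $t=(2/M)^6$. From
$\frac14(\kappa_-m)^{1/6}\le M\le\frac12(\kappa_-m)^{1/6}$ we get
$1\le\kappa_-tm\le8^6$. The last window is therefore contained in $[1,k_0]$,
with $k_0$ absolute. The factors $\theta^{-2}$ multiply to $t^{-2}$, and the
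factors $e^{24/L^2}$ have a bounded product. By Proposition~\ref{prop:low} and
\eqref{eq:restricted-gradient},
\begin{align*}
 \sum_{m\le r\le2m}A_r(f)^2
 &\le Kt^{-2}\,\E_t\sum_{1\le k\le k_0}A_k(f_{W,y})^2\\
 &\le Kt^{-2}\,\E_tG_1(f_{W,y})^2
 \le K\bigl(G_1(f)^2+t^{-1}G_2(f)^2\bigr).
\end{align*}
Since $t^{-1}\le m$, this is \eqref{eq:gradient}.
\end{proof}

\begin{corollary}[Functions of bounded degree]\label{cor:cube}
If $F:C_2^N\to\C$ has degree at most $d$, then
\begin{equation}\label{eq:cube-gradient}
 \cS(F)\le Kd\bigl(G_1(F)^2+d^2\|F\|_2^2\bigr)
\end{equation}
and
\begin{equation}\label{eq:cube-sup}
 \cS(F)\le Kd^4\|F\|_\infty^2 .
\end{equation}
\end{corollary}

\begin{proof}
Multiply \eqref{eq:gradient} by $2m$ and sum over the powers of two $m\le d$.
Since $G_2(F)^2=\sum_S|S||\widehat F(S)|^2\le d\|F\|_2^2$, this gives
\eqref{eq:cube-gradient}. For $\rho=1-\frac1{2d}$ we have $\rho^d\ge1/2$, so
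$\cS(F)\le4\cS(T_\rho F)$. Apply \eqref{eq:cube-gradient} to $T_\rho F$ and use
Lemma~\ref{lem:bernstein}.
\end{proof}

\section{Reduction of the alphabet}\label{sec:alphabet}

Let $k\ge2$, and let $a=(a_{i,u})_{i\in[N],\,u\in C_k}$ be independent uniform
points of $C_q$. To $f:C_q^N\to\C$ we associate the random function
\[
 F^a:C_k^N\longrightarrow\C,\qquad F^a(z):=f(a_{1,z_1},\ldots,a_{N,z_N}).
\]
This operation increases neither the interaction order nor the supremum norm.

\begin{proposition}[Random alphabets]\label{prop:alphabet}
For all $q,k\ge2$ and all $f:C_q^N\to\C$,
\[
 \cS(f)\le K\,q^{k/(k-1)}\,\E_a\,\cS(F^a).
\]
\end{proposition}

\begin{proof}
Put $\theta:=1-1/k$. For a mean-zero function $h$ on $C_q$ and one coordinate
$i$, write
\begin{equation}\label{eq:split}
 h(a_{i,z_i})=\frac1k\sum_uh(a_{i,u})
 +\Bigl(h(a_{i,z_i})-\frac1k\sum_uh(a_{i,u})\Bigr).
\end{equation}
The first part is constant in $z_i$, and the second has mean zero in $z_i$.
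Their squared norms in $L_2(a,z)$ are $(1-\theta)\|h\|_2^2$ and
$\theta\|h\|_2^2$. Thus each part depends on $h$ through a multiple of an
isometry. For fixed $z_i$, each part is a sum of mean-zero functions of single
variables $a_{i,u}$.

Take tensor products of \eqref{eq:split}. The component of $F^a$ with support
$U$ in the variables $z$ is then
\[
 (F^a)_U=\sum_{S\supset U}H_{S,U},\qquad
 \E_a\|H_{S,U}\|_{L_2(z)}^2=\theta^{|U|}(1-\theta)^{|S|-|U|}\|f_S\|_2^2,
\]
where $H_{S,U}$ comes from $f_S$. Regard $H_{S,U}$ as an $L_2(z)$-valued
function of $a\in C_q^{kN}$. Each of its characters involves exactly one
variable $a_{i,u}$ for each $i\in S$, and no others. So for fixed $U$ these
functions are orthogonal, and the noise operator in $a$ multiplies $H_{S,U}$ by
$\rho^{|S|}$.

Let $|U|=j\ge2$ and $\rho_j^2:=\frac{j-1}{j+1}q^{-1/j}$. Inequality
\eqref{eq:HC} in the variables $a$ gives
\[
 \sum_{r\ge j}\rho_j^{2r}\theta^j(1-\theta)^{r-j}
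 \sum_{\substack{S\supset U\\|S|=r}}\|f_S\|_2^2
 \le\bigl(\E_a\|(F^a)_U\|_{L_2(z)}^{p_j}\bigr)^{2/p_j}.
\]
Apply Lemma~\ref{lem:summation}, and then Corollary~\ref{cor:shadow} to
$c_S=\|f_S\|_2$ on each level. We obtain
\begin{equation}\label{eq:thinning}
 \sum_{r\ge j}\rho_j^{2r}\,\Prob(B_r=j)\,A_r(f)^2\le\E_aA_j(F^a)^2
 \qquad(j\ge2),
\end{equation}
where $B_r$ is binomial with parameters $r$ and $\theta$.

Multiply \eqref{eq:thinning} by $j$, sum over $j\ge2$, and keep on the left only
the terms with $j\ge\theta r$. For these terms $r\le2j$, and
\[
 \rho_j^{2r}\ge\Bigl(\frac{j-1}{j+1}\Bigr)^{2j}q^{-1/\theta}\ge3^{-4}q^{-1/\theta}.
\]
Moreover, $\Prob(B_r\ge\max\{2,\theta r\})\ge1/4$ for every $r\ge2$. For $r=2$
this probability is $\theta^2$. For $r\ge3$ we have $\theta r>1$, and the claim
is the theorem of Greenberg and Mohri \cite{GM}: a binomial variable with mean
greater than one is at least its mean with probability greater than $1/4$.
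Therefore
\[
 \sum_{r\ge2}rA_r(f)^2\le8\cdot3^4\,q^{1/\theta}\,\E_a\sum_{j\ge2}jA_j(F^a)^2 .
\]

It remains to treat level one. Let $h:=f_{\{i\}}$. Conditionally on $z$ and on
$a_{i,z_i}$, the mean of $(F^a)_{\{i\}}(z)$ is $\theta h(a_{i,z_i})$. Hence
\[
 \E_a\|(F^a)_{\{i\}}\|_{L_2(z)}\ge\theta\|h\|_1\ge\frac{\|h\|_2}{2\sqrt q}.
\]
Summing over $i$ and squaring gives $A_1(f)^2\le4q\,\E_aA_1(F^a)^2$. Since
$1/\theta=k/(k-1)$, the proof is complete.
\end{proof}

\begin{corollary}[Transference to the cube]\label{cor:transfer}
There are random maps $\varphi_1,\ldots,\varphi_N:C_2\to C_q$ with the following
property. If $f:C_q^N\to\C$ has interaction order at most $d$, then
$F(z):=f(\varphi_1(z_1),\ldots,\varphi_N(z_N))$ has degree at most $d$, and
\begin{equation}\label{eq:transfer}
 \|\widehat f\|_{\ell_{p_d}}^2\le K(q\log q)^2
 \Bigl(\|f\|_2^2+\frac{\E\,\cS(F)}d\Bigr).
\end{equation}
\end{corollary}

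\begin{proof}
Take $k:=\lceil\log q\rceil+1$, so that $q^{k/(k-1)}\le eq$. Apply
Proposition~\ref{prop:alphabet} from $C_q$ to $C_k$, and then from $C_k$ to
$C_2$. This gives $\cS(f)\le Kqk^2\,\E\,\cS(F)$. Now use
Lemma~\ref{lem:terminal}.
\end{proof}

\section{Proofs of Theorems A and C}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $F$ in Corollary~\ref{cor:transfer} satisfies
$\|F\|_\infty\le\|f\|_\infty$. The upper bound follows by inserting
\eqref{eq:cube-sup} into \eqref{eq:transfer}.

For the lower bound we use a $q$-ary version of the address function, whose
Boolean form appears in this context in \cite{ADEP}. Let $g_0(e^{2\pi\ii j/q})$
be $e^{\pi\ii j^2/q}$ for even $q$ and $e^{2\pi\ii j^2/q}$ for odd $q$. By the
evaluation of Gauss sums, all Fourier coefficients of $g_0$ have modulus
$q^{-1/2}$. Put $g:=g_0-\E g_0$, so that $\|g\|_\infty\le2$. Take variables
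$x\in C_q^{d-1}$, and one further variable $y_b\in C_q$ for each
$b\in C_q^{d-1}$. The function
\[
 f(x,y):=\sum_{b\in C_q^{d-1}}\mathbf 1_{\{x=b\}}\,g(y_b)
\]
has interaction order at most $d$, and $\|f\|_\infty\le2$. It has
$q^{2d-2}(q-1)\ge\frac12q^{2d-1}$ nonzero coefficients, each of modulus
$q^{-(2d-1)/2}$. Hence $\|\widehat f\|_{\ell_{p_d}}\ge\frac12q^{(2d-1)/(2d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By \eqref{eq:transfer} and \eqref{eq:cube-gradient},
\begin{equation}\label{eq:master}
 \|\widehat f\|_{\ell_{p_d}}\le K(q\log q)
 \Bigl(\bigl(\E\,G_1(F)^2\bigr)^{1/2}+d\,\|f\|_\infty\Bigr).
\end{equation}
Part (i) follows from Lemma~\ref{lem:logN} applied to $F$. For part (ii), fix
$z\in C_2^N$ and apply Lemma~\ref{lem:layer} with $x_i=\varphi_i(z_i)$ and
$x_i'=\varphi_i(-z_i)$. It gives
$\sum_i|D_iF(z)|\le Kqd\log(ed)\|f\|_\infty$, and we use \eqref{eq:master}
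again.
\end{proof}

\begin{remark}[The remaining gap]
It is conjectured in \cite{BB,FHKL} that $\sum_i\E|D_iF|\le d$ for every
$F:C_2^N\to[-1,1]$ of degree $d$. By \eqref{eq:master}, the mean-square form
$G_1(F)\le Kd\|F\|_\infty$ would give $\BHint{d}{q}\le K(q\log q)\,d$.
Lemma~\ref{lem:logN} proves this form up to a factor $\log(eN/d)$, which we
have not been able to remove.
\end{remark}

\section{A Bohr-radius consequence}\label{sec:bohr}

For $1\le d\le N$, let $R_{N,q}^{(d)}$ be the largest $\rho\in[0,1]$ such that
$\rho^d\|\widehat f\|_{\ell_1}\le\|f\|_\infty$ for every $f:C_q^N\to\C$ with
spectrum in the layer $s(\alpha)=d$. This layer contains
$\mathcal N:=\binom Nd(q-1)^d$ characters. It is proved in
\cite[Theorem~6.2]{PR} that, for all $q\ge2$,
\begin{equation}\label{eq:PR-bohr}
 \bigl(\BHint{d}{q}\bigr)^{-1}\mathcal N^{-\frac{d-1}{2d}}
 \le\bigl(R_{N,q}^{(d)}\bigr)^d
 \le2\sqrt{N\log q+\log8}\;\mathcal N^{-1/2}.
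\end{equation}
The asymptotic formula derived there is for fixed $q$.
Theorem~\ref{thm:main} allows $q$ to grow.

\begin{corollary}[Uniform Bohr radius]
For all $q\ge2$ and $1\le d\le N$,
\[
 \Bigl|\log R_{N,q}^{(d)}-\frac1{2d}\log\frac N{\mathcal N}\Bigr|
 \le\frac{K\log(qd)}d .
\]
In particular, if $\log q=o(d)$ and $d=o(N)$, then
\[
 R_{N,q}^{(d)}=(1+o(1))\,N^{1/(2d)}\sqrt{\frac d{e(q-1)N}} .
\]
\end{corollary}

\begin{proof}
Use $\mathcal N^{1/d}\ge N/d$ and Theorem~\ref{thm:main} in \eqref{eq:PR-bohr}.
This gives
\[
 \frac1{K(q\log q)\,d^2}\le\bigl(R_{N,q}^{(d)}\bigr)^d\sqrt{\frac{\mathcal N}N}
 \le4\sqrt{\log q},
\]
which is the first assertion. In the second regime $d\to\infty$, and Stirling's
formula gives $\binom Nd^{1/d}=(1+o(1))\,eN/d$.
\end{proof}

\appendix
\section{Two gradient estimates}\label{app}

\subsection{A bound logarithmic in the dimension}

The proof below starts from a commutator estimate. Commutators of this kind
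were used by Aaronson, Ben-David, Kothari, Rao and Tal \cite{ABKRT} to compare
spectral sensitivity with approximate degree.

\begin{lemma}[Gradient in dimension $N$]\label{lem:logN}
If $F:C_2^N\to\C$ has degree at most $d$, where $1\le d\le N$, then
\[
 G_1(F)\le10\,d\log(eN/d)\,\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
It suffices to obtain the constant $5$ for real $F$ with $\|F\|_\infty\le1$. Let
$\Delta:=\sum_iD_i$, so that $\Delta x^S=|S|x^S$. Let $M_F$ be multiplication by
$F$ on $L_2(C_2^N)$. It changes the level by at most $d$. Hence
$\tau\mapsto e^{\ii\tau\Delta}M_Fe^{-\ii\tau\Delta}$ is a trigonometric
polynomial of degree at most $d$ whose values are contractions. Bernstein's
inequality, applied to its matrix elements, gives
$\|\Delta M_F-M_F\Delta\|\le d$. A direct computation shows that
\[
 (\Delta M_F-M_F\Delta)\xi(x)=\sum_iD_iF(x)\,\xi(x^{(i)}).
\]
Take $\xi=e^{-\ii sF/2}$, divide by $\xi(x)$, and pass to imaginary parts. We
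find that
\[
 \Sigma_s:=\sum_iD_iF\,\sin(sD_iF)
 \quad\text{satisfies}\quad\|\Sigma_s\|_2\le d\qquad(s>0).
\]
Since $|D_iF|\le1$, we also have $0\le\Sigma_s\le2s\Sigma_1$ for $s\le1$. With
$R:=N/d$ and $\operatorname{Si}(u):=\int_0^u\frac{\sin s}s\,ds$, it follows that
\[
 \Bigl\|\sum_i|D_iF|\operatorname{Si}(R|D_iF|)\Bigr\|_2
 =\Bigl\|\int_0^R\Sigma_s\,\frac{ds}s\Bigr\|_2\le d\,(2+\log R).
\]
The function $\operatorname{Si}$ is nonnegative on $[0,\infty)$ and at least
$1/2$ on $[1,\infty)$. The indices with $|D_iF|<1/R$ contribute at most $N/R=d$
to $\sum_i|D_iF|$. Therefore $G_1(F)\le d+2d(2+\log R)\le5d\log(eR)$.
\end{proof}

\subsection{Exact interaction layers}

For $q=2$ the next estimate goes back to \cite{FHKL}. It rests on a
one-variable inequality of Harris \cite{Harris}, whose short proof we include.
We write $x^{i\to x_i'}$ for $x$ with its $i$th coordinate replaced by $x_i'$.

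\begin{lemma}[Gradient on one layer]\label{lem:layer}
Let $f:C_q^N\to\C$ have spectrum in the layer $s(\alpha)=d$. For all
$x,x'\in C_q^N$,
\[
 \sum_i\bigl|f(x^{i\to x_i'})-f(x)\bigr|\le Kq\,d\log(ed)\,\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The real and imaginary parts of $f$ lie in the same layer. So we may assume that
$f$ is real and $\|f\|_\infty\le1$. For signed measures $\nu_1,\ldots,\nu_N$ of
total mass one on $C_q$, put
$P(\nu):=\int f\,d(\nu_1\otimes\cdots\otimes\nu_N)$. If $\mu$ is the uniform
measure, $P$ is $d$-homogeneous in the differences $\nu_i-\mu$.

Fix $I\subset[N]$. Let
$\nu_i(t):=\delta_{x_i}+t\mathbf 1_I(i)(\delta_{x_i'}-\delta_{x_i})$ and
$\psi(t):=P(\nu(t/q))$. For real $t$, every atom of $\nu_i(t/q)$ has mass at
least $-|t|/q$. Thus $\mu+(\nu_i(t/q)-\mu)/(1+|t|)$ is a probability measure,
and homogeneity gives $|\psi(t)|\le(1+|t|)^d$.

Apply the Poisson inequality to the polynomial $\psi$ in each half-plane. For
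real $u$ and $0<|v|\le1$,
\[
 \log|\psi(u+\ii v)|\le\frac d\pi\int_{-\infty}^\infty
 \frac{\log(1+|u+vw|)}{1+w^2}\,dw
 \le d|u|+Kd|v|\log\frac e{|v|}.
\]
So $|\psi|\le K$ on the disc of radius $1/(d\log(ed))$ about the origin, and
Cauchy's estimate gives $|\psi'(0)|\le Kd\log(ed)$. Finally,
\[
 q\,\psi'(0)=\sum_{i\in I}\bigl(f(x^{i\to x_i'})-f(x)\bigr).
\]
Choose for $I$ first the indices with a positive difference and then those with
a negative one.
\end{proof}

\end{document}
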